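\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\OQq}{\overline{\mathbb{Q}}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\jv}{\mathbf{j}}
\newcommand{\kv}{\mathbf{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ve}{\varepsilon}
\newcommand{\kdots}{,\ldots ,}
\DeclareMathOperator{\Tr}{Tr}

\title[Unit equations over finitely generated domains]
{A short proof of the effective bound for unit equations
over finitely generated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

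\begin{document}

\begin{abstract}
Let $A$ be a domain of characteristic $0$ with $r$ generators over $\Zz$, and
let $a,b,c\in A\setminus\{0\}$. Evertse and Gy\H{o}ry \cite[2013]{EG13} gave an
effective bound for the sizes of the units $\ve ,\eta$ of $A$ with
$a\ve +b\eta =c$. We give a short proof of their theorem, in which degrees and
heights are both estimated by taking traces to a purely transcendental subfield.
The two substantial results that we quote are the bound for $S$-unit equations
in number fields and Aschenbrenner's theorem on ideal membership. Mason's
inequality, genus estimates and the $p$-adic analysis of specializations are not
needed. The bound obtained is doubly instead of triply exponential in $r$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $A=\Zz [z_1\kdots z_r]$, with $r\geq 1$, be a commutative domain containing
$\Zz$, and let $A^*$ be its group of units. For given non-zero $a,b,c\in A$, we
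study the unit equation
\begin{equation}\label{1.1}
a\ve +b\eta =c\quad\mbox{in } \ve ,\eta\in A^* .
\end{equation}

The finiteness of its set of solutions was proved, ineffectively, by Lang
\cite[1960]{La60}, after work of Siegel, Mahler and Parry on rings of algebraic
numbers. For rings of $S$-integers in number fields, Gy\H{o}ry
\cite[1974]{Gy74}, \cite[1979]{Gy79} derived effective bounds from Baker's
theory. By means of specializations he then reached certain domains with
transcendental elements \cite[1983]{Gy83}, \cite[1984]{Gy84}. The general case
was settled by Evertse and Gy\H{o}ry \cite[2013]{EG13}. Their method is
presented in the books \cite[2015]{EG15}, \cite[2022]{EG22}, and it has been
applied to other equations, for instance in \cite[2014]{BEG14}. We are not aware
of an essentially different proof. Our aim is to give a simpler one.

The statement requires some notation. Write $I=(f_1\kdots f_m)$ for the kernel
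of the homomorphism $\Zz [X_1\kdots X_r]\to A$ with $X_i\mapsto z_i$. A preimage
of $\alpha\in A$ under this homomorphism is a \emph{representative} for
$\alpha$. For a polynomial $g$ with integer coefficients, $\deg g$ is the total
degree, the \emph{height} $h(g)$ is the logarithm of the largest absolute value
of a coefficient, and the \emph{size} is $s(g):=\max (1,\deg g,h(g))$, with
$s(0):=1$.

\begin{theorem}\label{th:1.1}
Let $d\geq 1$, $h\geq 1$. Suppose that $f_1\kdots f_m$, as well as some
representatives $\widetilde{a},\widetilde{b},\widetilde{c}$ for $a,b,c$, have
degree at most $d$ and height at most $h$. If $(\ve ,\eta )$ solves \eqref{1.1},
then each of $\ve ,\ve^{-1},\eta ,\eta^{-1}$ has a representative of size at most
\[
\exp\Big( (2rd)^{c_1r^2}(h+1)\Big),
\]
where $c_1>1$ is an effectively computable absolute constant.
\end{theorem}

Since $2rd\leq (2d)^r$ and $c_1r^3\leq (8c_1)^r$, this is at most
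$\exp\big( (2d)^{c_2^r}(h+1)\big)$ with $c_2=8c_1$. So Theorem \ref{th:1.1}
contains the main theorem of Evertse and Gy\H{o}ry \cite[Theorem 1.1]{EG13}.
As in their paper, it has the following consequence.

\begin{corollary}\label{co:1.2}
There is an algorithm that lists the solutions of \eqref{1.1} from the input
$f_1\kdots f_m,\widetilde{a},\widetilde{b},\widetilde{c}$.
\end{corollary}

\begin{proof}
Membership in $I$ is decidable by Proposition \ref{pr:2.2} below. Among the
finitely many quadruples of polynomials $x_1\kdots x_4$ whose sizes obey the bound
of Theorem \ref{th:1.1}, retain those for which
$\widetilde{a}x_1+\widetilde{b}x_2-\widetilde{c}$, $x_1x_3-1$ and $x_2x_4-1$ lie
in $I$. List the pairs $(x_1,x_2)$, omitting repetitions modulo $I$.
\end{proof}

We keep the general plan of \cite{Gy83}, \cite{Gy84}, \cite{EG13}. One views a
solution as an algebraic function and bounds its degree, then bounds its height
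by specializing to number fields, and finally, as in \cite{EG13}, returns to $A$
with a theorem of Aschenbrenner \cite[2004]{As04}. The three arguments that
make up most of the proof in \cite{EG13} are replaced as follows.

First, Evertse and Gy\H{o}ry rewrite $A$ in terms of a primitive element, using
B\'ezout's theorem and the Hermann--Seidenberg bounds. We need only one
algebraic equation for each generator and for each of $a,b,c$, and Siegel's lemma
supplies these (Lemma \ref{le:3.1}). This is where the dependence on $r$ improves.
The idea of eliminating variables with Perron's relation \cite[1927]{Pe27}
between $r+1$ polynomials in $r$ variables is known; see Jelonek
\cite[2005]{Je05}, Galigo and Jelonek \cite[2019]{GJ19} and, for heights,
D'Andrea, Krick and Sombra \cite[2013]{DKS13} and Sombra and Yger
\cite[2017]{SY17}. We prove the crude version that we need.

Second, their degree bound combines the inequality of Mason \cite[1983]{Ma83}
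with a bound for the genus of a splitting field and a comparison of heights.
From Mason's method we take only the identity that expresses a solution through
logarithmic derivatives. After multiplication by a fixed polynomial, the
relevant traces of these derivatives are polynomials of bounded degree. This is
a form of the classical fact that the trace of a regular differential is
regular. Cramer's rule then bounds the degree (Section \ref{s4}).

Third, they recover the height of a solution from its specializations by
factoring its denominator and interpolating at the finite and infinite places.
We observe that a numerator and a denominator are characterized by a
homogeneous linear system over $\Qq$, built from specialized traces. A second
application of Siegel's lemma then bounds the height (Sections \ref{s5} and
\ref{s6}).

No result of \cite{EG13} is assumed.

\section{Linear equations over the integers and over polynomial rings}\label{s2}

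All constants implied by $O(\cdot )$ are absolute and effectively computable.
We put $\log^*x:=\max (1,\log x)$.

\begin{lemma}\label{le:2.1}
Let $\rho ,C\geq 1$, and let $U$ be an integer matrix with $\nu$ columns, of
rank at most $\rho$, whose entries have absolute value at most $C$.

\noindent
(i) If $\rho <\nu$, then $U\yv =\mathbf{0}$ has a non-zero integer solution
with entries of absolute value at most $(\nu C)^{\rho /(\nu -\rho )}$.

\noindent
(ii) If the entries of $\bv$ have absolute value at most $C$ and $U\yv =\bv$ has
an integer solution, then it has one with entries of absolute value at most
$(\rho C)^{\rho}$.
\end{lemma}

\begin{proof}
We may delete equations until the rows of $U$ are independent. Then (i) is
Siegel's lemma \cite[Lemma 2.9.1]{BG06}. For (ii), the theorem of Borosh,
Flahive, Rubin and Treybig \cite[1989]{BFRT89} gives an integer solution bounded
by the largest absolute value of a maximal minor of the augmented matrix.
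\end{proof}

The next statement is Aschenbrenner's theorem, with a height bound added in the
same way as in \cite[Section 2]{EG13}.

\begin{proposition}\label{pr:2.2}
Let $g_0\kdots g_k\in\Zz [X_1\kdots X_r]$ have size at most $C$, where
$C\geq 2$, and suppose that $g_0\in (g_1\kdots g_k)$. Then
$g_0=x_1g_1+\cdots +x_kg_k$ for some $x_i\in\Zz [X_1\kdots X_r]$ of size at most
$C^{\exp O(r^2)}$.
\end{proposition}

\begin{proof}
By \cite[Theorem A]{As04}, there is such an identity with
$\deg x_i\leq\delta :=(2C)^{\exp O(r^2)}(C+1)$. For $x_i$ of these degrees, the
identity amounts to at most $\rho :=(\delta +C+1)^r$ linear equations in the
coefficients of the $x_i$, with integer data bounded by $e^C$. By Lemma
\ref{le:2.1} (ii) we can achieve $h(x_i)\leq\rho (C+\log\rho )$.
\end{proof}

\section{A reduction}\label{s3}

We keep the hypotheses of Theorem \ref{th:1.1}, and may take $d$ to be an
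integer. Let $K$ be the quotient field of $A$. Number the generators so that
$z_1\kdots z_q$ is a transcendence basis of $K/\Qq$, and put
\[
t:=r-q,\qquad A_0:=\Zz [z_1\kdots z_q],\qquad K_0:=\Qq (z_1\kdots z_q).
\]
Both $q=0$ and $t=0$ are allowed. We identify $A_0$ with $\Zz [X_1\kdots X_q]$,
so that its elements have a degree and a height. Put
\[
M:=2\big( (r+1)d\big)^r,\qquad n:=M^r .
\]
Then
\begin{equation}\label{3.1}
\max (r,d,M,2^{r^2})\leq n\leq (2rd)^{2r^2}.
\end{equation}

We call a polynomial $g\in\Zz [X_1\kdots X_r]$ \emph{small} if
$\deg g\leq n^{O(1)}$ and $h(g)\leq n^{O(1)}h$. The length of $g$, that is, the
sum of the absolute values of its coefficients, is subadditive and
submultiplicative, and lies between $e^{h(g)}$ and $(1+\deg g)^re^{h(g)}$.
Hence a product of $n^{O(1)}$ small polynomials is small.

\begin{lemma}\label{le:3.1}
Suppose that $\alpha\in A$ has a representative $\widetilde{\alpha}$ of degree
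at most $d$ and height at most $h$. Then there are $k<M$ and small
$G_0\kdots G_k\in A_0$ with
\begin{equation}\label{3.2}
G_0\alpha^k+G_1\alpha^{k-1}+\cdots +G_k=0,\qquad G_0\neq 0 .
\end{equation}
If $\alpha\neq 0$, we can also arrange that $G_k\neq 0$.
\end{lemma}

\begin{proof}
The localization of $\Zz [X_1\kdots X_r]$ at the prime ideal $I$ is also the
localization of $K_0[X_{q+1}\kdots X_r]$ at a maximal ideal. So it is a regular
local ring of dimension $t$, with residue field $K$. Its maximal ideal $\fm$ is
generated by $f_1\kdots f_m$. After renumbering, $f_1\kdots f_t$ give a basis of
$\fm /\fm^2$. By regularity \cite[Theorem 11.22]{AM69}, the monomials of
degree $l$ in $f_1\kdots f_t$ then give a $K$-basis of $\fm^l/\fm^{l+1}$, for
every $l\geq 0$.

Consider the $M^{r+1}$ products
\[
\widetilde{\alpha}^{\,i_0}X_1^{i_1}\cdots X_q^{i_q}f_1^{j_1}\cdots f_t^{j_t}
\qquad (0\leq i_0\kdots i_q,j_1\kdots j_t<M).
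\]
Their degrees are less than $(r+1)dM$, so together they involve at most
$((r+1)dM)^r=\frac12M^{r+1}$ monomials. Their coefficients are bounded by
$C:=((d+1)^re^h)^{(r+1)M}$. By Lemma \ref{le:2.1} (i), they satisfy a
non-trivial linear relation with integer coefficients bounded by $M^{r+1}C$.
We write it as
\[
\sum_{\jv}\Phi_{\jv}(\widetilde{\alpha})\, f_1^{j_1}\cdots f_t^{j_t}=0 ,
\]
where the $\Phi_{\jv}\in A_0[Y]$ are not all zero, have degree less than $M$ in
$Y$, and have small coefficients.

Let $l$ be the least value of $j_1+\cdots +j_t$ with $\Phi_{\jv}\neq 0$. Reading
the relation in $\fm^l/\fm^{l+1}$, we find that $\Phi_{\jv}(\alpha )=0$ whenever
$j_1+\cdots +j_t=l$. This gives \eqref{3.2}. For the last assertion, divide by a
power of $\alpha$.
\end{proof}

For $j=1\kdots t$, apply the lemma to $\alpha =z_{q+j}$ and put
$y_j:=G_0z_{q+j}$. Then $y_j$ is a zero of
\[
F_j:=Y^k+G_1Y^{k-1}+G_0G_2Y^{k-2}+\cdots +G_0^{k-1}G_k\in A_0[Y],
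\]
which is monic, of degree less than $M$, and has small coefficients. Hence $K$
is spanned over $K_0$ by the monomials $y_1^{e_1}\cdots y_t^{e_t}$ with
$0\leq e_j<M$. From these we select a basis $\omega_1\kdots\omega_D$. We have
$D\leq n$, and each $\omega_l$ has a small representative
$\widetilde{\omega}_l$.

Let $f$ be the product of the coefficients $G_0$ belonging to
$z_{q+1}\kdots z_r$ and of the non-zero coefficients $G_k$ belonging to $a,b,c$.
It is a small non-zero element of $A_0$. Put
\[
B:=A[f^{-1}]=A_0[f^{-1},y_1\kdots y_t].
\]
This ring is integral over $A_0[f^{-1}]$. By \eqref{3.2}, each of $a,b,c$
divides $f$ in $A$, so $a,b,c\in B^*$.

Sections \ref{s4}--\ref{s6} are devoted to the following proposition.

\begin{proposition}\label{pr:3.2}
Let $\ve_1,\eta_1\in B^*$ satisfy $\ve_1+\eta_1=1$. Then there are
$Q,P_1\kdots P_D\in A_0$ such that
\begin{gather}
Q\ve_1=P_1\omega_1+\cdots +P_D\omega_D,\qquad Q\neq 0,\label{3.3}\\
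\deg Q,\ \deg P_l\leq n^{O(1)}\qquad (l=1\kdots D),\label{3.4}\\
h(Q),\ h(P_l)\leq\exp\big( n^{O(1)}h\big)\qquad (l=1\kdots D).\label{3.5}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:1.1}]
Apply the proposition to $\ve_1:=a\ve /c$ and $\eta_1:=b\eta /c$. The polynomials
\[
g_1:=\widetilde{a}Q,\qquad
g_2:=\widetilde{c}\,(P_1\widetilde{\omega}_1+\cdots +P_D\widetilde{\omega}_D)
\]
have size at most $C=\exp (n^{O(1)}h)$, and they represent the non-zero elements
$aQ$ and $aQ\ve$. As $A$ is a domain, a polynomial $x$ represents $\ve$ if and
only if $g_2-xg_1\in I$. In particular $g_2\in (g_1,f_1\kdots f_m)$, and
Proposition \ref{pr:2.2} provides a representative for $\ve$ of size at most
$C^{\exp O(r^2)}$. By \eqref{3.1}, this is at most
$\exp\big( (2rd)^{O(r^2)}h\big)$. Since $\ve^{-1}\in A$, we may interchange $g_1$
and $g_2$ to treat $\ve^{-1}$. The bounds for $\eta$ and $\eta^{-1}$ follow by
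symmetry.
\end{proof}

\section{Bounding the degree}\label{s4}

From now on $\ve_1,\eta_1$ are as in Proposition \ref{pr:3.2}, and $\Tr$ is the
trace from $K$ to $K_0$. The trace form is non-degenerate, so
\begin{equation}\label{4.1}
\det\big(\Tr (\beta\omega_k\omega_l)\big)_{k,l}\neq 0\quad\mbox{for }\beta\in K^* .
\end{equation}

Suppose that $q>0$. Let $z$ be any one of $z_1\kdots z_q$, and let $\kv$ be the
field generated over $\Qq$ by the others, so that $K_0=\kv (z)$. The derivation
$d/dz$ has a unique extension $\alpha\mapsto\alpha'$ to $K$.

For $\zeta\in\overline{\kv}\cup\{\infty\}$, consider the field of formal Puiseux
series over $\overline{\kv}$ in $z-\zeta$, or in $1/z$ if $\zeta =\infty$. It is
algebraically closed, so $K$ has $D$ embeddings into it over $K_0$. We call the
$D$ images of $\alpha\in K$ its \emph{expansions} at $\zeta$. Their sum is
$\Tr\alpha$. By the uniqueness of the extended derivation, their termwise
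derivatives are the expansions of $\alpha'$. The \emph{order} of an expansion at a
finite $\zeta$ is the lowest exponent of $z-\zeta$ in it, and the \emph{degree}
of an expansion at $\infty$ is the highest exponent of $z$. The zero series has
order $+\infty$ and degree $-\infty$.

Let $V$ be the additive group of those $\alpha\in K$ whose expansions at finite
points all have order $>-1$, and whose expansions at $\infty$ all have degree at
most $\deg f$.

\begin{lemma}\label{le:4.1}
(i) If $\alpha\in K$ and $\alpha'=0$, then $\alpha\in V$. If $\alpha\in B^*$,
then $f\alpha'/\alpha\in V$.

\noindent
(ii) Let $\alpha\in V$, and let $\omega$ be one of the elements $\omega_k$,
$\omega_k\omega_l$. Then $\Tr (\alpha\omega )$ is a polynomial in $\kv [z]$ of
degree at most $n^{O(1)}$.
\end{lemma}

\begin{proof}
Since $y_j$ is a zero of the monic polynomial $F_j$, its expansions at finite
points have order $\geq 0$. For the same reason, the degrees of its expansions
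at $\infty$ do not exceed the largest degree of a coefficient of $F_j$, which is
at most $n^{O(1)}$.

(i) If $\alpha'=0$, all expansions of $\alpha$ are constants. Now let
$\alpha\in B^*$. The logarithmic derivative of any non-zero series has degree
$\leq -1$ at $\infty$, and order $\geq -1$ at a finite point. This settles the
point $\infty$ and the zeros of $f\in\kv [z]$. At any other point, the expansions
of all elements of $B=A_0[f^{-1},y_1\kdots y_t]$ have order $\geq 0$, so those of
the unit $\alpha$ have order $0$. Differentiation removes the constant term, and
therefore the expansions of $\alpha'/\alpha$ have order $>-1$.

(ii) The rational function $\Tr (\alpha\omega )$ is the sum of the expansions
of $\alpha\omega$, so its order at each finite point is $>-1$. The order of a
non-zero rational function is an integer, so there are no finite poles. As
$\omega$ is a product of at most $2tM$ factors $y_j$, the degree at $\infty$ is at
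most $\deg f+2tMn^{O(1)}\leq n^{O(1)}$.
\end{proof}

\begin{lemma}\label{le:4.2}
There are $Q,P_1\kdots P_D\in A_0$ satisfying \eqref{3.3} and \eqref{3.4}.
\end{lemma}

\begin{proof}
Choose a solution of \eqref{3.3} with $\gcd (Q,P_1\kdots P_D)=1$ in $A_0$. If
$q=0$ we are done. Otherwise it suffices to bound the degrees in each variable
$z$ separately, and we use the notation above.

We claim that $\beta\ve_1=\gamma$ for some $\beta ,\gamma\in V$ with
$\beta\neq 0$. If $\ve_1'=0$, take $\beta =1$, $\gamma =\ve_1$. If
$\ve_1'\neq 0$, take
\[
\beta :=f\frac{\eta_1'}{\eta_1}-f\frac{\ve_1'}{\ve_1},\qquad
\gamma :=f\frac{\eta_1'}{\eta_1}.
\]
Then $\eta_1'=-\ve_1'$ gives $\beta\ve_1=\gamma (\ve_1+\eta_1)=\gamma\neq 0$. In
both cases $\beta ,\gamma\in V$ by Lemma \ref{le:4.1} (i).

Multiplying $\beta\ve_1=\gamma$ by $\omega_k$ and taking traces, we get
\[
\sum_{l=1}^D\Tr (\beta\omega_k\omega_l)\,\frac{P_l}{Q}=\Tr (\gamma\omega_k)
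\qquad (k=1\kdots D).
\]
By \eqref{4.1}, Cramer's rule and Lemma \ref{le:4.1} (ii), there is a non-zero
$g\in\kv (z)$ such that $gQ,gP_1\kdots gP_D$ are polynomials in $\kv [z]$ of
degree at most $Dn^{O(1)}\leq n^{O(1)}$. By Gauss's lemma, $Q,P_1\kdots P_D$ have no common
factor in $\kv [z]$. Hence $g\in\kv [z]$, and the same bound holds for the
degrees in $z$ of $Q,P_1\kdots P_D$.
\end{proof}

\section{Specializing the traces}\label{s5}

We first put the known bound for number fields in a convenient form. For an
algebraic number $x$, let $h(x)$ be its absolute logarithmic height.

Let $L$ be a number field with degree $d_L$, ring of integers $O_L$ and
discriminant $\Delta_L$. Let $S$ consist of the infinite places of $L$ and a
non-empty finite set of prime ideals $\fp$, whose largest norm is $P_S$, and let
$R_S$ be the $S$-regulator. Gy\H{o}ry and Yu \cite[Theorem 1]{GY06} proved that
any $S$-units $x,y$ with $x+y=1$ satisfy
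\begin{equation}\label{5.1}
h(x)\leq (16d_L|S|)^{2|S|+6}P_SR_S\Big( 1+\frac{\log^*R_S}{\log^*P_S}\Big) .
\end{equation}
Here we use the simplified constant of \cite[Theorem A]{Gy19}. Moreover, by
\cite[Lemma 3]{BuGy96} and \cite[(59)]{GY06},
\begin{equation}\label{5.2}
R_S\leq |\Delta_L|^{1/2}(\log^*|\Delta_L|)^{d_L-1}\prod_{\fp\in S}\log N\fp .
\end{equation}

\begin{lemma}\label{le:5.1}
Let $H\geq 2$. Suppose that $d_L\leq n$, and that $L$ is generated by algebraic
integers whose conjugates all have absolute value at most $H$. Let $g$ be an
integer with $0<|g|\leq H$. If $x,y\in O_L[1/g]^*$ and $x+y=1$, then
$h(x)\leq H^{n^{O(1)}}$.
\end{lemma}

\begin{proof}
The $\Qq$-span of the monomials of degree at most $l$ in the generators grows
strictly with $l$ until it equals $L$. So $L$ has a basis of monomials of degree
less than $n$. The discriminant of this basis is a non-zero multiple of
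$\Delta_L$, whence $|\Delta_L|\leq (n!\, H^{n^2})^2$.

Take for the prime ideals in $S$ those dividing $2g$. Then $P_S$ and the product
in \eqref{5.2} are at most $\prod N\fp\leq (2H)^n$. Thus $R_S\leq H^{n^{O(1)}}$.
If $2g$ has $w$ distinct prime factors, then $|S|\leq 2nw$, $2^w\leq 2H$ and
$w^w\leq (w!)^2\leq (2H)^2$. So the first factor in \eqref{5.1} is at most
$(32n^2w)^{10nw}\leq H^{n^{O(1)}}$, and the lemma follows.
\end{proof}

We apply this to the values of the traces
\[
T_k:=\Tr (\ve_1\omega_k),\qquad W_{kl}:=\Tr (\omega_k\omega_l)
\qquad (k,l=1\kdots D).
\]
Since $A_0[f^{-1}]$ and $A_0$ are integrally closed, we have
$T_k\in A_0[f^{-1}]$ and $W_{kl}\in A_0$. Lemma \ref{le:4.1}, applied to
$\alpha =1$ in each variable, gives $\deg W_{kl}\leq n^{O(1)}$.

Let $Q^{\circ},P_1^{\circ}\kdots P_D^{\circ}$ be polynomials as in Lemma
\ref{le:4.2}. Fix a positive integer $N\leq n^{O(1)}$ that bounds their degrees
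and the degrees of $f$ and of all $W_{kl}$. Put
\[
\UU :=\big\{\uv\in\{ 0,1\kdots 4N\}^q:\ f(\uv )\neq 0\big\} .
\]
If $q=0$, this set consists of the empty tuple, and evaluation at it is the
identity.

\begin{lemma}\label{le:5.2}
For $\uv\in\UU$, the rational numbers $T_k(\uv )$ and the integers
$W_{kl}(\uv )$ have logarithmic height at most $\exp (n^{O(1)}h)$.
\end{lemma}

\begin{proof}
Evaluation at $\uv$ is a homomorphism $A_0[f^{-1}]\to\OQq$. As $\OQq$ is
algebraically closed, it extends to the integral closure of $A_0[f^{-1}]$ in
$\overline{K_0}$. Composing an extension with the $D$ embeddings
$K\to\overline{K_0}$ over $K_0$, we obtain homomorphisms
$\varphi_1\kdots\varphi_D:B\to\OQq$, not necessarily distinct, which extend
evaluation at $\uv$ and satisfy
\begin{equation}\label{5.3}
(\Tr\alpha )(\uv )=\varphi_1(\alpha )+\cdots +\varphi_D(\alpha )
\quad\mbox{for }\alpha\in B .
\end{equation}

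Let $\varphi$ be one of them. Then $\varphi (y_j)$ is a zero of the monic
polynomial in $\Zz [Y]$ obtained by evaluating the coefficients of $F_j$ at
$\uv$. These coefficients and $f$ are small. Hence $|f(\uv )|$ and the absolute
values of the conjugates of all $\varphi (y_j)$ are bounded by some
$H=\exp (n^{O(1)}h)$. The field $L:=\Qq (\varphi (y_1)\kdots\varphi (y_t))$ has
degree at most $M^t\leq n$, and $\varphi$ maps $B$ into $O_L[1/f(\uv )]$. So
$\varphi (\ve_1)$ and $\varphi (\eta_1)$ are units of the latter ring with sum
$1$, and Lemma \ref{le:5.1} gives
\[
h(\varphi (\ve_1))\leq H^{n^{O(1)}}\leq\exp\big( n^{O(1)}h\big) .
\]
Also $h(\varphi (\omega_k))\leq tM\log H$. The lemma now follows from
\eqref{5.3} and the inequalities $h(xy)\leq h(x)+h(y)$ and
$h(x_1+\cdots +x_D)\leq\log D+\sum_i h(x_i)$.
\end{proof}

\section{Completion of the proof of Proposition \ref{pr:3.2}}\label{s6}

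Regard the coefficients of polynomials $Q,P_1\kdots P_D\in A_0$ of degree at
most $N$ as unknowns, and consider the homogeneous linear system
\begin{equation}\label{6.1}
T_k(\uv )Q(\uv )=\sum_{l=1}^DW_{kl}(\uv )P_l(\uv )
\qquad (\uv\in\UU ,\ k=1\kdots D).
\end{equation}
The number of unknowns is $\nu\leq (D+1)(N+1)^q\leq\exp (n^{O(1)})$. Multiply
each equation by the denominator of $T_k(\uv )$. By Lemma \ref{le:5.2}, the
coefficients become integers of absolute value at most $C$, where
$\log C\leq\exp (n^{O(1)}h)$.

The system has the non-zero solution
$(Q^{\circ},P_1^{\circ}\kdots P_D^{\circ})$, as one sees by multiplying
\eqref{3.3} by $\omega_k$ and taking traces. So its rank is at most $\nu -1$. By
Lemma \ref{le:2.1} (i), it has a non-zero solution $(Q,P_1\kdots P_D)$ in
polynomials from $A_0$ of height at most
\[
\nu\log (\nu C)\leq\exp\big( n^{O(1)}h\big) .
\]
This solution satisfies \eqref{3.4} and \eqref{3.5}.

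It remains to verify \eqref{3.3}. Since both tuples solve \eqref{6.1}, the
polynomials
\[
f\cdot\sum_{l=1}^DW_{kl}\,\big( Q^{\circ}P_l-QP_l^{\circ}\big)
\qquad (k=1\kdots D)
\]
vanish on $\UU$. Because of the factor $f$, they vanish on all of
$\{ 0,1\kdots 4N\}^q$. Their degrees are at most $4N$, so they are identically
zero. By \eqref{4.1} with $\beta =1$, it follows that $Q^{\circ}P_l=QP_l^{\circ}$
for every $l$. Hence $Q\neq 0$, for otherwise all $P_l$ would be zero as well.
Thus $P_l/Q=P_l^{\circ}/Q^{\circ}$ for every $l$, and \eqref{3.3} holds. This
proves Proposition \ref{pr:3.2}, and with it Theorem \ref{th:1.1}. \qed

\end{document}
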